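\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Sums of conjugates and PI degree]{Sums of conjugates and the PI degree of quantum deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Let $A$ be a formal or filtered deformation of a commutative domain $A_0$ over a field $F$, and assume that $A$ satisfies a polynomial identity. Etingof \cite{E} proved, for algebraically closed $F$, that the PI degree $d$ of $A$ is $1$ in characteristic zero and a power of $p$ in characteristic $p$. We give a short proof of this theorem, valid over any field. Conjugation does not change leading terms, so $n$ conjugates of a nonzero element cannot add up to zero if $n\ne 0$ in $F$. But such a vanishing sum exists in every division algebra whose degree has a prime factor other than the characteristic.

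The only earlier proofs we know are those of \cite{E}. They begin with the case where $A_0$ is a field, and show that $A_0$ has degree $d^2$ over the reduction of the center $C$ of $A$. This extension is then shown to be purely inseparable, either by studying the centers of the algebras $A/(\hbar^r)$ or by lifting idempotents to $A\otimes_C A^{\rm op}$. Domains are reduced to fields by an inverse limit of quotient rings, and filtered deformations to formal ones by the completed Rees algebra. (In characteristic zero, \cite{E}, Remark 3.4 also gives a direct argument with Poisson brackets.) The proof below needs none of these steps, and treats all cases at once. Whether $A$ must be PI when $A$ is filtered, $A_0$ is finitely generated and $p>0$ is a separate question; see \cite{B,BL} for recent progress.

The ingredients are classical. We quote Posner's theorem, as \cite{E} does, and Brauer's primary decomposition of a division algebra. We also use Wedderburn's factorization theorem \cite{We}, whose short proof is included. Applying Wedderburn's theorem to a division algebra with a valuation is a known device; see Wadsworth \cite{Wa} and Hazrat \cite{H}. So is splitting off the part of degree prime to the residue characteristic; see \cite{JW}. We also recall, without having checked the reference, that Cohn's treatment of quasi-commutative valuations (cf.\ \cite{C}, Chapter 9) contains the characteristic zero statement that elements algebraic over the center are central, and we claim no novelty for that case. Our contribution is the observation that these tools together give the whole PI degree theorem.

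\section{Filtered algebras}

Let $F$ be a field, and let $A$ be an $F$-algebra with an increasing algebra filtration $(A_{\le i})_{i\in\mathbb Z}$ whose union is $A$ and whose intersection is $0$. Assume that $\gr(A)$ is a commutative domain. For nonzero $a\in A$, take the least $i$ with $a\in A_{\le i}$. The \emph{leading term} $\sigma(a)$ is the nonzero image of $a$ in $A_{\le i}/A_{\le i-1}\subset\gr(A)$. Since $\gr(A)$ is a domain, so is $A$, and $\sigma(ab)=\sigma(a)\sigma(b)$.

A central division algebra over a field has \emph{degree} $d$ if its dimension is $d^2$. The two results that we quote are the following.

\smallskip

\emph{Posner's theorem} (\cite{MR}, 13.6.5). If $A$ is a PI domain with center $C$, then inverting the nonzero elements of $C$ gives a finite dimensional central division algebra $D$ over the fraction field $Z$ of $C$. (The degree of $D$ is the PI degree of $A$.)

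\smallskip

\emph{Primary decomposition} (\cite{P}, Section 14.4). A central division algebra of degree $qm$ over a field $Z$, with $q$ and $m$ coprime, is the tensor product of central division $Z$-algebras of degrees $q$ and $m$.

\begin{theorem}\label{main}
Let $A$ be as above, and assume that it is PI, with PI degree $d$.

(i) In characteristic zero, $A$ is commutative, that is, $d=1$.

(ii) In characteristic $p>0$, we have $d=p^k$ for some $k\ge 0$.
\end{theorem}

\begin{proof}
Let $C$, $Z$, $D$ be as in Posner's theorem. By a conjugate of $x\in D$ we mean an element $gxg^{-1}$ with $g\in D^\times$.

\begin{lemma}\label{sum}
If $n\ne 0$ in $F$, then any sum of $n$ conjugates of a nonzero element $y\in D$ is nonzero.
\end{lemma}

\begin{proof}
Given $g_1,\dots,g_n\in D^\times$, choose a nonzero $c\in C$ such that $cy$ and all $cg_i$, $cg_i^{-1}$ lie in $A$. Since $\gr(A)$ is commutative, the elements $c^3g_iyg_i^{-1}=(cg_i)(cy)(cg_i^{-1})$ all have the same leading term
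$$
\sigma(cg_i)\,\sigma(cg_i^{-1})\,\sigma(cy)=\sigma(c^3y).
$$
So their sum has leading term $n\,\sigma(c^3y)\ne 0$.
\end{proof}

The second lemma does not involve the filtration. Its proof is the standard one (cf.\ \cite{L}, Section 16).

\begin{lemma}[Wedderburn]\label{wed}
If $x\in D$ and $n=[Z(x):Z]$, then some sum of $n$ conjugates of $x$ lies in $Z$.
\end{lemma}

\begin{proof}
Let $t$ be a central variable. For $P=\sum c_jt^j\in D[t]$ and $b\in D$, put $P(b)=\sum c_jb^j$. Then $P(b)=0$ if and only if $t-b$ is a right factor of $P$. If $u=P(b)\ne 0$, then for any $Q=\sum q_jt^j$,
\begin{equation}\label{eval}
(QP)(b)=\sum q_jub^j=Q(ubu^{-1})\,u.
\end{equation}

Write the minimal polynomial $f\in Z[t]$ of $x$ as $f=QP$, where $P=(t-x_r)\cdots(t-x_1)$, the $x_i$ are conjugates of $x$, and $r\ge 0$ is as large as possible. Then $P$ vanishes at every conjugate $b$ of $x$. Otherwise, since $f(b)=0$, formula \eqref{eval} would give a right factor $t-ubu^{-1}$ of $Q$, and $r$ could be increased.

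The monic polynomial $M\in D[t]$ of least degree vanishing at all conjugates of $x$ is unique, as one sees by subtracting two of them. So its coefficients are fixed by conjugation, that is, $M\in Z[t]$. Hence $n\le\deg M\le r$, which forces $P=f$. The coefficient of $t^{n-1}$ now gives $x_1+\dots+x_n\in Z$.
\end{proof}

Let $m$ be the largest divisor of $d$ that is nonzero in $F$. Both parts of the theorem say that $m=1$. There is a division $Z$-subalgebra $E\subset D$ of dimension $m^2$: in characteristic zero take $E=D$, and in characteristic $p$ use the primary decomposition.

Let $x\in E$. Then $n=[Z(x):Z]$ divides $m^2$, so $n\ne 0$ in $F$. By Lemma \ref{wed}, some $n$ conjugates of $x$ add up to an element $z\in Z$. The corresponding conjugates of $x-z/n$ add up to zero, so $x=z/n$ by Lemma \ref{sum}. Thus $E=Z$ and $m=1$.
\end{proof}

\section{Deformations of domains}

Let $A_0$ be a commutative domain over $F$. A \emph{formal deformation} of $A_0$ is an $F[[\hbar]]$-algebra $A$ with $A/\hbar A\cong A_0$ whose underlying module is isomorphic to $A_0[[\hbar]]$. A \emph{filtered deformation} of $A_0$ is an $F$-algebra $A$ with an exhaustive $\mathbb Z_+$-filtration such that $\gr(A)\cong A_0$. The next statement contains Theorems 2.1 and 3.1 and Corollary 3.2 of \cite{E}.

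\begin{corollary}\label{deform}
Let $A$ be a formal or filtered deformation of $A_0$ which is PI. Then $A$ is commutative in characteristic zero, and its PI degree is a power of $p$ in characteristic $p>0$.
\end{corollary}

\begin{proof}
In the filtered case put $A_{\le i}=0$ for $i<0$. In the formal case put $A_{\le -i}=\hbar^iA$ and $A_{\le i}=A$ for $i\ge 0$. Then $\bigcap_i\hbar^iA=0$, and $\gr(A)=A_0[\hbar]$ is a commutative domain. In both cases Theorem \ref{main} applies.
\end{proof}

\begin{example}
The condition on $n$ in Lemma \ref{sum} cannot be dropped. Let $F$ have characteristic $p>2$, and let $A$ be the Weyl algebra, with generators $x,y$ and relation $yx-xy=1$. For $e=xy$ we have $xex^{-1}=e-1$. So $e,e-1,\dots,e-(p-1)$ are $p$ conjugates of $e$, and their sum is zero.
\end{example}

\begin{remark}
The proof of Theorem \ref{main} uses nothing about $\mathbb Z$ except that it is an ordered group. It applies verbatim to filtrations indexed by any totally ordered abelian group, provided that for each nonzero $a\in A$ there is a least $i$ with $a\in A_{\le i}$.
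\end{remark}

\begin{remark}
For formal deformations one can also do without the theorems of Brauer and Wedderburn. The following independent argument keeps the outline of \cite{E} (a degree count, then pure inseparability) and, like Remark 2.5 there, uses the enveloping algebra. It needs neither completions nor lifting of idempotents.

Let $R$ and $B$ be the localizations of $C$ and $A$ at $S=C\setminus\hbar A$. Every nonzero element of $C$ has the form $\hbar^js$ with $s\in S$. So $R$ is a discrete valuation ring with uniformizer $\hbar$, and $D=B[\hbar^{-1}]$. The ring $K=B/\hbar B$ is a localization of $A_0$ at nonzero elements, hence a commutative domain. In particular $\hbar^{-1}\notin B$, so $B\cap Z=R$. Since $D\otimes_ZD^{\rm op}=\End_Z(D)$, every $Z$-linear map $T:D\to D$ can be written as
$$
T(y)=\hbar^{-N}\sum u_iyw_i,\qquad u_i,w_i\in B,\quad N\ge 0.
$$
Applied to the coordinate functions $D\to Z$ of a basis, this shows that $B$ lies in a finitely generated $R$-module. Thus $B$ is free of rank $d^2$ over $R$, and $K$ is a field of degree $d^2$ over $k=R/\hbar R$.

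Now let $L_a$ be left multiplication by $a\in B$, and let $T\in\End_R(B)$ be written as above. Commuting $T$ with $L_a$ replaces each $u_i$ by $[a,u_i]\in\hbar B$, so $(\ad L_a)^{N+1}T$ maps $B$ into $\hbar B$. Hence $\ad L_{\bar a}$ is nilpotent on $\End_k(K)$, where $\bar a$ is the image of $a$ in $K$. The eigenvalues of $\ad L_{\bar a}$ are the differences of the roots of the minimal polynomial of $\bar a$ over $k$, so all these roots coincide. Therefore $K/k$ is purely inseparable, and its degree $d^2$ is $1$ in characteristic zero and a power of $p$ in characteristic $p$.
\end{remark}

\end{document}
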